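\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Location of spikes for higher order Dirichlet problems]
{On the location of spikes for least energy solutions of biharmonic and polyharmonic Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider least energy solutions of
$$
\e^{2m}(-\Delta)^mu+u=|u|^{p-1}u,\qquad u\in H_0^m(\Om),
$$
where $\Om\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain and $p$ is subcritical. For $m=1$, Ni and Wei proved in 1995 that these solutions concentrate, as $\e\to0$, at a point farthest from $\partial\Om$. We prove their theorem for $m=2$, with no further condition on $n$, $p$ or $\Om$. For every $m\ge3$ we prove it when $\Om$ is convex, or $p$ is an odd integer, or $p>1/\sin(\pi/2m)$. We also show that it is false for $m=2$ under Navier conditions, where the spike stays within $O(\e)$ of the boundary. The proof rests on matching exponential bounds for the gap between the least energies in $\Om$ and in $\R^n$. The lower bound combines a quadratic-growth estimate in dual form with the nonvanishing of the far field of ground states. Neither uniqueness nor nondegeneracy of ground states is assumed.
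\end{abstract}
\maketitle

\section{Introduction and main results}

Higher order dispersion enters the nonlinear Schr\"odinger equation in models of optical beams \cite{FIP}, and the same operators describe thin elastic plates \cite{GGS}. When the dispersion is weak, a least energy state has the form of a narrow spike. If the equation contains no potential, only the boundary can decide where the spike sits.

For the second order problem
\begin{equation}\label{eq:second}
-\e^2\Delta u+u=|u|^{p-1}u,\qquad u\in H_0^1(\Om),
\end{equation}
Ni and Wei \cite{NW} showed that the spike of a least energy solution tends to the center of a largest inscribed ball. Their proof uses the maximum principle and the uniqueness and nondegeneracy of the limit profile. The last two requirements were removed by del Pino and Felmer \cite{DF}, and Byeon \cite{By} treated general nonlinearities. These arguments depend on positivity and radial symmetry. We refer to \cite{LN} for other critical points of the distance function, to \cite{PR} for second order systems, and to \cite{DDDV} for the fractional Laplacian.

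We now turn to higher order equations, the model being the clamped problem
\begin{equation}\label{eq:plate}
\e^4\Delta^2u-\beta\e^2\Delta u+u=|u|^{p-1}u,\qquad u\in H^2_0(\Om),\quad\beta>-2.
\end{equation}
Concentration for biharmonic equations has been studied when it is driven by a potential \cite{PS} or by a nearly critical exponent \cite{BE}. In \eqref{eq:plate} the effect of the boundary is exponentially small, and the tools that measure it for \eqref{eq:second} are missing. There is no maximum principle. For $|\beta|<2$ the ground states in $\R^n$ change sign, and for $\beta$ near $-2$ they can even be nonradial \cite{LW}. We know of no result locating the spike for \eqref{eq:plate} or for its analogues of higher order.

Recently Yu, Tang and Zhang \cite{YTZ} located the collapse point of an attractive Bose--Einstein condensate in a ring-shaped trap inside a bounded domain. They bound the energy gap between the domain and the whole space from below by the squared distance from the minimizer to the whole space ground states. Since the minimizer vanishes outside the domain, this distance controls the tail of a ground state there. Comparison with a cut-off function then gives the location. Their proof uses nondegeneracy for the first step and the comparison principle to bound the tail from below. One may ask whether the scheme survives without these two tools, and so whether the Ni--Wei theorem holds beyond second order.

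We answer this completely for \eqref{eq:plate}, and for wide classes of problems of every order. Let $n\ge2$, and let $P$ be a monic real polynomial of degree $m\ge1$ that is positive on $[0,\infty)$. We write
\[
P(t)=\prod_{j=1}^m(t+k_j^2),\quad \Re k_j>0,\qquad
\kappa_-:=\min_j\Re k_j,\quad \kappa_+:=\max_j\Re k_j .
\]
Throughout, we assume that \emph{the zeros of $P$ are all simple or all real}. This is automatic for $m\le2$, and it holds for $P(t)=t^m+1$. Let
\[
p>1,\qquad (n-2m)p<n+2m,\qquad q:=p+1,\qquad f(u):=|u|^{p-1}u.
\]
Let $\Om$ be a bounded domain with $\partial\Om=\partial\overline\Om$, for instance a Lipschitz domain. We study real solutions of
\begin{equation}\label{eq:main}
P(-\e^2\Delta)u=f(u)\ \text{ in }\Om,\qquad u\in H_0^m(\Om),
\end{equation}
always extended by zero to $\R^n$. Put $L:=P(-\Delta)$ and $\|u\|^2:=\langle Lu,u\rangle$, which defines an equivalent norm on $H^m(\R^n)$. With $\|\cdot\|_r$ the norm of $L^r(\R^n)$, set
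\[
S:=\inf_{0\ne w\in H^m(\R^n)}\frac{\|w\|^2}{\|w\|_q^2},\qquad
S_\e:=\inf_{0\ne w\in H_0^m(\Om/\e)}\frac{\|w\|^2}{\|w\|_q^2}.
\]
The least energy solutions of \eqref{eq:main} are the functions $u_\e=w(\cdot/\e)$, where $w$ attains $S_\e$ and $\|w\|^2=\|w\|_q^q$. The minimizers for $S$ with this normalization solve $LU=f(U)$ in $\R^n$. They form the set $\mathcal G$ of ground states. The decay rate of $U\in\mathcal G$ is
\[
\kappa(U):=\sup\{a\ge0: e^{a|x|}U\in L^\infty(\R^n)\}.
\]
A \emph{peak} of $u_\e$ is a maximum point $x_\e$ of $x\mapsto\int_{B_\e(x)}|u_\e|^q$. If $\partial\Om$ is smooth, maximum points of $|u_\e|$ also count as peaks. Finally, let
\[
d_\Om(x):=\dist(x,\R^n\setminus\Om),\qquad D_\Om:=\max d_\Om .
\]

The first theorem describes the profile and is preparatory. The second, which gives the location, is the main result.

\begin{theorem}\label{thm:profile}
\begin{enumerate}
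\item[$(i)$] Problem \eqref{eq:main} has a least energy solution for every $\e>0$, and $S_\e\to S$ as $\e\to0$.
\item[$(ii)$] Let $u_\e$ be least energy solutions with peaks $x_\e$. Every sequence $\e\to0$ has a subsequence along which $x_\e\to x_0\in\overline\Om$ and
\[
w_\e:=u_\e(x_\e+\e\,\cdot)\to U\ \text{ in }H^m(\R^n),\qquad U\in\mathcal G.
\]
\item[$(iii)$] For each $U\in\mathcal G$, $\kappa(U)$ is one of the numbers $\Re k_j$. In particular, $\kappa^*:=\max_{U\in\mathcal G}\kappa(U)$ is well defined.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main}
Assume that $m\le2$, or that one of the following holds:
\begin{enumerate}
\item[(H1)] the zeros of $P$ are all real, or $p>\kappa_+/\kappa_-$;
\item[(H2)] $\Om$ is convex;
\item[(H3)] $p$ is an odd integer and $P$ is increasing on $[0,\infty)$.
\end{enumerate}
Then, for any least energy solutions and any choice of peaks,
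\[
\lim_{\e\to0}d_\Om(x_\e)=D_\Om,\qquad
\lim_{\e\to0}\e\log(S_\e-S)=-2\kappa^*D_\Om .
\]
Moreover, every limit profile $U$ in Theorem {\rm\ref{thm:profile}} satisfies $\kappa(U)=\kappa^*$.
\end{theorem}

For the two model operators, this reads as follows.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[$(i)$] For \eqref{eq:plate}, with any $\beta>-2$ and any subcritical $p$, we have $d_\Om(x_\e)\to D_\Om$ and
\[
\e\log(S_\e-S)\to-\Bigl(\sqrt{\beta+2}-\sqrt{(\beta-2)_+}\Bigr)D_\Om .
\]
\item[$(ii)$] For $\e^{2m}(-\Delta)^mu+u=|u|^{p-1}u$, with any $m$, we have $d_\Om(x_\e)\to D_\Om$ if $\Om$ is convex, or $p$ is an odd integer, or $p>1/\sin(\pi/2m)$.
\end{enumerate}
\end{corollary}

The conclusion depends on the boundary condition. For a hinged plate it is false, although the solution still vanishes on $\partial\Om$.

\begin{theorem}\label{thm:navier}
Let $|\beta|<2$, let $\partial\Om$ be smooth, and let $u_\e$ be a least energy solution of the equation in \eqref{eq:plate} under the Navier conditions $u=\Delta u=0$ on $\partial\Om$. There is $C>0$ such that, for small $\e$, every maximum point $x_\e$ of $|u_\e|$ satisfies $d_\Om(x_\e)\le C\e$.
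\end{theorem}

\begin{remark}\rm
For the polyharmonic equation one case is not decided here: $m\ge3$, $\Om$ nonconvex, and $p\le\kappa_+/\kappa_-$ not an odd integer. For $m=3$ this means $p\le2$. The obstacle is that we cannot exclude ground states decaying much faster than the fundamental solution of $L$. The proofs under (H2) and (H3) allow for such ground states.
\end{remark}

\begin{remark}\rm
The plan of the proof of Theorem \ref{thm:main} is that of \cite{YTZ}. We replace the nearest ground state by $L^{-1}f(w_\e)$, so that quadratic growth follows from completing a square. This device is known from the duality between the Sobolev and Hardy--Littlewood--Sobolev inequalities \cite{DJ}. The main new work is the lower bound on the tails in Lemmas \ref{lem:ball}--\ref{lem:odd}.

For simple zeros, Theorem \ref{thm:profile}$(iii)$ and the isotropy of the decay rate are contained in the work of Herbst and Skibsted \cite{HS}. We need the finer Proposition \ref{prop:far}, which we prove by a division argument in the tradition of Rellich type theorems \cite{Ho}. The Perron--Frobenius argument in Fourier space in Lemma \ref{lem:PF} follows an idea of Albert \cite{Al}. Theorem \ref{thm:navier} exploits the attraction between oscillating tails, familiar from multibump homoclinic orbits \cite{BS}.
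\end{remark}

Section \ref{sec:blow} contains the blow-up analysis and the decay estimates. Section \ref{sec:quad} treats the far field and quadratic growth. The energy gap is estimated in Section \ref{sec:gap}, and the theorems are proved in Section \ref{sec:proofs}.

\section{Blow-up analysis}\label{sec:blow}

We first identify the limit profiles, and then estimate the tails of exact and approximate solutions in $\R^n$. The letters $c$ and $C$ stand for positive constants independent of $\e$ and of sequence indices. We write $q'=q/p$ and denote by $\|\cdot\|_*$ the norm on $H^{-m}(\R^n)$ dual to $\|\cdot\|$. Thus
\begin{equation}\label{eq:dual}
\|Lw\|_*=\|w\|,\qquad \|g\|_*^2\le S^{-1}\|g\|_{q'}^2 .
\end{equation}

\begin{lemma}\label{lem:profile}
Parts $(i)$ and $(ii)$ of Theorem {\rm\ref{thm:profile}} hold.
\end{lemma}

\begin{proof}
The infimum $S_\e$ is attained by compactness of the embedding. Clearly $S_\e\ge S$, and $S_\e\to S$ by density of $C_c^\infty(\R^n)$ and translation invariance. We have $\|w_\e\|^2=\|w_\e\|_q^q=S_\e^{q/(q-2)}$.

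We claim that $\|w_\e\|_{L^q(B_1(0))}\ge c$. Summing the Sobolev inequality over a covering by unit balls gives
\[
\|w\|_q^q\le C\sup_{x}\|w\|_{L^q(B_1(x))}^{q-2}\|w\|^2,
\]
which proves the claim for the first kind of peak. If $\partial\Om$ is smooth, the local $W^{2m,r}$ estimates up to the boundary \cite{ADN} hold uniformly in the dilated domains. The usual subcritical bootstrap then bounds $w_\e$ in $C^{0,1/2}(\R^n)$. Also $c\|w_\e\|_2^2\le\|w_\e\|_q^q$ gives $\max|w_\e|\ge c$. So the claim holds for maximum points too.

Along a subsequence, therefore, $w_\e\rightharpoonup U\ne0$ and $w_\e\to U$ a.e. Let $X=\|U\|_q^q$ and $Y=\lim\|w_\e-U\|_q^q$. By the Brezis--Lieb lemma,
\[
S(X+Y)^{2/q}=\lim\|w_\e\|^2=\|U\|^2+\lim\|w_\e-U\|^2\ge S\bigl(X^{2/q}+Y^{2/q}\bigr).
\]
Since $X>0$, this forces $Y=0$, then $\|w_\e-U\|\to0$, and so $U\in\mathcal G$. Finally, $\dist(x_\e,\Om)\le\e$, so we may assume $x_\e\to x_0\in\overline\Om$.
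\end{proof}

For $\Re k>0$, the integrable fundamental solution of $-\Delta+k^2$ is
\[
G_k(x)=(2\pi)^{-n/2}(k/|x|)^{n/2-1}K_{n/2-1}(k|x|).
\]
It is positive for real $k$, belongs to $L^r_{\rm loc}$ for $1-1/r<2/n$, and satisfies
\begin{equation}\label{eq:Gk}
G_k(x)=\gamma_k|x|^{-(n-1)/2}e^{-k|x|}\bigl(1+O(|x|^{-1})\bigr)\quad\text{as }|x|\to\infty,\qquad\gamma_k\ne0.
\end{equation}
The operator $L^{-1}$ is convolution with $G:=G_{k_1}*\dots*G_{k_m}$. Subcriticality means $1-2/q<2m/n$, so Young's inequality gives
\begin{equation}\label{eq:G}
e^{a|x|}G\in L^{q/2}(\R^n),\qquad 0\le a<\kappa_- .
\end{equation}
For $k\in\{k_1,\dots,k_m\}$ let $Q_k(t):=P(t)/(t+k^2)$. Then
\begin{equation}\label{eq:extract}
G_k*g=Q_k(-\Delta)(G*g).
\end{equation}

An approximate solution decays until it reaches the size of its error.

\begin{lemma}\label{lem:decay}
Suppose that $w_i\to U$ in $H^m(\R^n)$ and $\|Lw_i-f(w_i)\|_*\le C\rho_i$ with $\rho_i>0$. Then, for $0<a<\kappa_-$,
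\[
\sup_i\bigl\|\min\{e^{a|x|},\rho_i^{-1}\}\,w_i\bigr\|_q<\infty .
\]
\end{lemma}

\begin{proof}
The bounded weight $\omega_i=\min\{e^{a|x|},\rho_i^{-1}\}$ satisfies $\omega_i(x)\le e^{a|x-y|}\omega_i(y)$. By \eqref{eq:dual}, $\|w_i-G*f(w_i)\|_q\le C\rho_i$. Using \eqref{eq:G} and the inequalities of Young and H\"older, we obtain for every $T>0$
\[
\|\omega_iw_i\|_q\le C+C\|\omega_if(w_i)\|_{q'}
\le C+Ce^{aT}\|w_i\|_q^p+C\|w_i\|_{L^q(|x|>T)}^{p-1}\|\omega_iw_i\|_q .
\]
Since $(w_i)$ converges in $L^q$, one large $T$ allows us to absorb the last term for all $i$.
\end{proof}

Every $U\in\mathcal G$ is bounded, by the subcritical bootstrap. Interior estimates for $LU=|U|^{p-1}U$ then give
\begin{equation}\label{eq:local}
|\partial^\nu U(x)|\le C\|U\|_{L^2(B_1(x))},\qquad x\in\R^n,\quad|\nu|\le2m-1.
\end{equation}
Lemma \ref{lem:decay} with $w_i=U$ and $\rho_i\to0$ now shows that $\kappa(U)\ge\kappa_-$. By \eqref{eq:extract} and \eqref{eq:local} we also have
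\begin{equation}\label{eq:component}
|(G_{k_j}*f(U))(x)|\le C\|U\|_{L^2(B_1(x))},\qquad j=1,\dots,m.
\end{equation}

\begin{lemma}\label{lem:asym}
Let $b>\Re k>0$, $|z_i|\to\infty$ and $z_i/|z_i|\to\theta$. Suppose that $g_i\to g$ in $L^1(\R^n,e^{b|y|}dy)$ and that $|g_i|\le Ce^{-b|z_i|}$ on $B_1(z_i)$. Then
\[
\frac{(G_k*g_i)(z_i)}{G_k(z_i)}\to\int_{\R^n}e^{k\theta\cdot y}g(y)\,dy .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Gk}, $G_k(z_i-y)/G_k(z_i)\to e^{k\theta\cdot y}$ for each $y$. For $|y-z_i|\ge1$ this ratio is bounded by $C(1+|y|)^{(n-1)/2}e^{|y|\Re k}\le Ce^{b|y|}$. The ball $B_1(z_i)$ contributes $O(|z_i|^{(n-1)/2}e^{(\Re k-b)|z_i|})$. The result follows by dominated convergence.
\end{proof}

\section{The far field and a quadratic-growth estimate}\label{sec:quad}

This section supplies our substitutes for the comparison principle and for nondegeneracy. We first show that the leading term in the tail of a ground state is nonzero in a dense set of directions. We then prove that the energy gap controls the error with which $w_\e$ solves the equation in the whole space.

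\subsection{Nonvanishing of the far field}

\begin{proposition}\label{prop:far}
For each $U\in\mathcal G$ there is $k\in\{k_1,\dots,k_m\}$ with $\Re k=\kappa(U)$ such that
\[
A(\theta):=\int_{\R^n}e^{k\theta\cdot y}f(U(y))\,dy
\]
is nonzero on a dense open subset of $\mathbb S^{n-1}$. If the zeros of $P$ are all real, then $\kappa(U)=\kappa_-$.
\end{proposition}

\begin{proof}
Write $g=f(U)$ and $\kappa=\kappa(U)$. Then $|g|\le C_be^{-b|x|}$ for every $b<p\kappa$.

\medskip\noindent\textbf{Step 1. Real zeros.}
Here $G>0$. Since $\|U\|_q^{q-2}=S$, \eqref{eq:dual} gives
\[
\int|g|\,(G*|g|)\le S^{-1}\|U\|_q^{2p}=\|U\|_q^q=\int g\,(G*g).
\]
Hence $g$ does not change sign. With $k=\kappa_-$, the function $A$ therefore vanishes nowhere. Lemma \ref{lem:asym} and \eqref{eq:component} give $\kappa\le\kappa_-$, so $\kappa=\kappa_-$.

\medskip\noindent\textbf{Step 2. Simple zeros: a reduction.}
We use the following case of \cite[Theorem 1.2]{HS}. If $Q$ is a real elliptic polynomial and $V$ is bounded and decays exponentially, then no nonzero eigenfunction $\phi$ of $Q(-i\nabla)+V$ satisfies $e^{a|x|}\phi\in L^2$ for all $a$. Taking $V=-|U|^{p-1}$, we get $\kappa<\infty$.

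Fix $b\in(\kappa,p\kappa)$. The function $F(\zeta)=\int e^{\zeta\cdot y}g(y)\,dy$ is holomorphic in the tube $\mathcal T=\{\zeta\in\mathbb C^n:|\Re\zeta|<b\}$. If $\Re k_j\le\kappa$, then $A_j(\theta):=F(k_j\theta)$ is real analytic on the connected manifold $\mathbb S^{n-1}$. It is thus either identically zero or nonzero on a dense open set. If $\Re k_j<\kappa$, then $A_j\equiv0$ by Lemma \ref{lem:asym} and \eqref{eq:component}.

Suppose that the proposition fails. Then $A_j\equiv0$ whenever $\Re k_j\le\kappa$. Partial fractions give $U=\sum_jc_jh_j$ with $h_j=G_{k_j}*g$. We shall show that, for each $j$,
\begin{equation}\label{eq:faster}
e^{a|x|}h_j\in L^2(\R^n)\quad\text{for some }a>\kappa .
\end{equation}
By \eqref{eq:local} this contradicts the definition of $\kappa$. If $\Re k_j>\kappa$, then \eqref{eq:faster} follows from Young's inequality.

\medskip\noindent\textbf{Step 3. Division in the tube.}
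Let $k=k_j$ with $\Re k\le\kappa$. We first show that $F(\zeta)=0$ whenever $\zeta\in\mathcal T$ and $\zeta\cdot\zeta=k^2$. Separating the real and imaginary parts of $\zeta/k$, we find orthonormal vectors $\theta,\theta'$ and $t\ge0$ such that
\[
\zeta=\gamma(it),\qquad\text{where }\gamma(z):=k(\theta\cos z+\theta'\sin z).
\]
For real $s,\tau$,
\[
|\Re\gamma(s+i\tau)|^2=(\Re k)^2\cosh^2\tau+(\Im k)^2\sinh^2\tau .
\]
This increases with $|\tau|$, so $F\circ\gamma$ is holomorphic in a horizontal strip containing $\R$ and $it$. It vanishes on $\R$ because $A_j\equiv0$. Hence $F(\zeta)=0$.

The gradient of $k^2-\zeta\cdot\zeta$ is nonzero on its zero set. Consequently $H(\zeta)=F(\zeta)/(k^2-\zeta\cdot\zeta)$ is holomorphic in $\mathcal T$, and $|H|\le|F|$ for large $|\Im\zeta|$. By Plancherel's theorem,
\[
\sup_{|\eta|\le b'}\int_{\R^n}|H(\eta+i\xi)|^2d\xi<\infty\qquad\text{for every }b'<b.
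\]
Moreover $H(i\xi)=\int e^{i\xi\cdot y}h_j\,dy$. The Paley--Wiener theorem for tubes \cite[Chapter III, Theorem 2.3]{SW} yields $e^{\eta\cdot x}h_j\in L^2$ for all $|\eta|<b$. For $a<b$, the weight $e^{a|x|}$ is bounded by a finite sum of such exponentials. This proves \eqref{eq:faster}.
\end{proof}

\subsection{Quadratic growth in dual form}

\begin{lemma}\label{lem:growth}
If $0\ne w\in H^m(\R^n)$ and $\|w\|^2=\|w\|_q^q$, then
\[
\|w-G*f(w)\|^2=\|Lw-f(w)\|_*^2\le\frac{\|w\|^2}{S}\Bigl(\frac{\|w\|^2}{\|w\|_q^2}-S\Bigr).
\]
In particular, $\|Lw_\e-f(w_\e)\|_*^2\le C(S_\e-S)$ for small $\e$.
\end{lemma}

\begin{proof}
Expanding the square and using \eqref{eq:dual}, we find
\[
\|Lw-f(w)\|_*^2=\|w\|^2-2\|w\|_q^q+\|f(w)\|_*^2\le-\|w\|^2+S^{-1}\|w\|_q^{2q-2}.
\]
It remains to note that $\|w\|_q^{2q-2}=\|w\|^4/\|w\|_q^2$.
\end{proof}

Under (H3) we also need an estimate for the linearized operator on odd functions. It says nothing about radial elements of the kernel, which will play no role. For $e\in\mathbb S^{n-1}$ let $\sigma_ex=x-2(x\cdot e)e$.

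\begin{lemma}\label{lem:PF}
Assume {\rm(H3)} and let $U\in\mathcal G$. After a translation, $U$ is radial, and
\[
\|(L-pU^{p-1})\phi\|_*\ge c\|\phi\|
\]
for all $e\in\mathbb S^{n-1}$ and $\phi\in H^m(\R^n)$ with $\phi\circ\sigma_e=-\phi$ and $\int\phi\,\partial_eU=0$.
\end{lemma}

\begin{proof}
Since $\|v\|_q^2\le\|\Re v\|_q^2+\|\Im v\|_q^2$, the function $U$ also minimizes the quotient among complex functions. The exponent $q$ is an even subcritical integer, and the symbol of $L$ is positive, continuous, radial and strictly increasing. Under these conditions, Lenzmann and Sok \cite[Theorem 3]{LS} proved that, up to a translation and a constant phase, $\widehat U$ is nonnegative, radial and nonincreasing. In our case the phase is $\pm1$, and we may take it to be $1$.

As $f$ is a polynomial, $U$ is smooth and all its derivatives decay exponentially. So $\widehat U$ is real analytic, and hence positive. Multiplication by $pU^{p-1}$ acts in Fourier space as convolution with a function $K$, a positive multiple of the $(p-1)$-fold convolution of $\widehat U$. Thus $K$ is radial and nonincreasing. Being analytic and nonconstant, it is strictly decreasing.

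Let $\phi$ be as in the statement, with $(L-pU^{p-1})\phi=0$. On the half-space $E=\{\xi\cdot e>0\}$, the function $\psi=\widehat\phi$ satisfies
\[
P(|\xi|^2)\psi(\xi)=\int_E\mathcal K(\xi,\eta)\psi(\eta)\,d\eta,\qquad
\mathcal K(\xi,\eta):=K(\xi-\eta)-K(\xi-\sigma_e\eta)>0 .
\]
Since $(L-pU^{p-1})\partial_eU=0$, the function $\psi_0=(\xi\cdot e)\widehat U$, which is positive on $E$, solves the same equation. Multiply the inequality $P(|\xi|^2)|\psi|\le\int_E\mathcal K|\psi|$ by $\psi_0$ and integrate over $E$. By the symmetry of $\mathcal K$, the two sides have equal integrals. So equality holds a.e., and $\psi$ has constant phase on $E$. The orthogonality condition reads $\int_E\psi\psi_0=0$, whence $\phi=0$.

Thus $L-pU^{p-1}$ is injective on the closed subspace in question. It is a compact perturbation of the isomorphism $L:H^m\to H^{-m}$, so it is bounded below there. The constant is independent of $e$ by rotation invariance.
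\end{proof}

\section{Exponential bounds for the energy gap}\label{sec:gap}

We now estimate $S_\e-S$ from both sides, with the convention $\log0=-\infty$.

\begin{proposition}\label{prop:gap}
We have
\begin{equation}\label{eq:upper}
\limsup_{\e\to0}\e\log(S_\e-S)\le-2\kappa^*D_\Om .
\end{equation}
Assume one of {\rm(H1)--(H3)}. Along any sequence $\e\to0$ with $x_\e\to x_0$ and $w_\e\to U\in\mathcal G$ in $H^m(\R^n)$,
\begin{equation}\label{eq:lower}
\liminf\e\log(S_\e-S)\ge-2\kappa(U)d_\Om(x_0).
\end{equation}
\end{proposition}

The lower bound rests on three lemmas. Each says that a very accurate approximate solution cannot vanish too close to its center. Fix $R_i\to\infty$ and $\alpha>0$. We call $(w_i)$ an \emph{$\alpha$-sequence with limit $U\in\mathcal G$} if
\[
w_i\to U\ \text{ in }H^m(\R^n),\qquad \|\mu_i\|_*\le C\rho_i,
\]
where $\mu_i:=Lw_i-f(w_i)$ and $\rho_i:=e^{-\alpha R_i}$. Below, $k$ and $A$ are given by Proposition \ref{prop:far} for this $U$.

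\begin{lemma}\label{lem:ball}
Let $(w_i)$ be an $\alpha$-sequence with limit $U$. Suppose that $w_i=0$ on $B_{\delta R_i}(R_iz)$ for some $z\ne0$ and $\delta>0$. If $\kappa(U)<p\kappa_-$, then $\alpha\le\kappa(U)|z|$.
\end{lemma}

\begin{proof}
Suppose that $\alpha>\kappa(U)|z|$. Moving $z$ slightly and decreasing $\delta$, we may assume $A(z/|z|)\ne0$. Choose $a<\kappa_-$ and $b$ with $\kappa(U)<b<pa$. Let $g_i$ equal $f(w_i)$ where $e^{a|x|}\le\rho_i^{-1}$, and zero elsewhere. By Lemma \ref{lem:decay},
\[
\|e^{pa|x|}g_i\|_{q'}\le C,\qquad\|f(w_i)-g_i\|_{q'}\le C\rho_i^p .
\]
Thus $g_i\to f(U)$ in $L^{q'}$. By the first bound and H\"older's inequality, the convergence also holds in $L^1(e^{b|y|}dy)$.

Put $v_i=G*g_i$. By \eqref{eq:dual}, $\|v_i-w_i\|\le C\rho_i$. For large $i$, both $w_i$ and $g_i$ vanish on $B_1(R_iz)$. On this ball, $Lv_i=0$ and the $L^2$ norm of $v_i$ is at most $C\rho_i$. Interior estimates and \eqref{eq:extract} give
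\[
|(G_k*g_i)(R_iz)|=|Q_k(-\Delta)v_i(R_iz)|\le Ce^{-\alpha R_i}.
\]
By Lemma \ref{lem:asym}, the left side is at least $cR_i^{-(n-1)/2}e^{-\kappa(U)|z|R_i}$. This is a contradiction.
\end{proof}

If $\kappa(U)\ge p\kappa_-$, Lemma \ref{lem:decay} is too weak to pass to the limit in the far field. For functions supported in a half-space, however, the uniform decay can be pushed beyond $\kappa_-$.

\begin{lemma}\label{lem:half}
Let $(w_i)$ be an $\alpha$-sequence with limit $U$. Suppose that each $w_i$ has compact support contained in $\{\theta\cdot x\le\ell R_i\}$, where $\theta\in\mathbb S^{n-1}$ and $\ell>0$. Then $\alpha\le\kappa(U)\ell$.
\end{lemma}

\begin{proof}
By rotation we may take $\theta=e_1$.

\medskip\noindent\textbf{Step 1. A weighted estimate with a small loss.}
For $\tau,r>0$ there is $C$ such that all compactly supported $h\in H^m(\R^n)$ satisfy
\begin{equation}\label{eq:loss}
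\|e^{\tau x_1}h\|\le C\sup_{|s-\tau|\le r}\|e^{sx_1}Lh\|_* .
\end{equation}
Indeed, $\widehat h$ is entire and $\widehat{Lh}(\zeta)=P(\zeta\cdot\zeta)\widehat h(\zeta)$. The Fourier transform of $e^{\tau x_1}h$ at $\xi$ is $\widehat h(\zeta)$, with $\zeta=\xi+i\tau e_1$. Choose $M\ge1$ such that $|P(\zeta\cdot\zeta)|\ge\frac12|\xi|^{2m}$ for $|\xi|\ge M$. These frequencies contribute at most $C\|e^{\tau x_1}Lh\|_*$ to the left side.

For $|\xi|\le M$ we use the classical lemma behind the Malgrange--Ehrenpreis theorem \cite[Lemma 8.3]{Ru}. Write $P((\zeta+ze_1)\cdot(\zeta+ze_1))=\prod_{l=1}^{2m}(z-z_l)$. On $|z|=r$ this has the same modulus as $\prod_l(r-\bar z_lz/r)$, which equals $r^{2m}$ at $z=0$. The mean value property gives
\[
|\widehat h(\zeta)|\le\frac{r^{-2m}}{2\pi}\int_0^{2\pi}\bigl|\widehat{Lh}(\zeta+re^{it}e_1)\bigr|\,dt .
\]
Taking the $L^2$ norm over $|\xi|\le M$ completes the proof of \eqref{eq:loss}.

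\medskip\noindent\textbf{Step 2. Iteration.}
The distribution $\mu_i$ is supported in $\{x_1\le\ell R_i\}$. Take a smooth $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For $0\le s\le\alpha/\ell$, the $C^m(\R^n)$ norm of $e^{sx_1}\chi(x_1-\ell R_i)$ is at most $C\rho_i^{-1}$. Therefore
\begin{equation}\label{eq:mu}
\|e^{sx_1}\mu_i\|_*\le C,\qquad0\le s\le\alpha/\ell .
\end{equation}
Let $J$ be the set of $\tau\in(0,\alpha/\ell)$ with $\sup_i\|e^{\tau x_1}w_i\|_q<\infty$. For $0<\tau<\alpha/\ell$ we have $e^{\tau x_1}\le\min\{e^{\tau|x|},\rho_i^{-1}\}$ on the support of $w_i$. So $J$ contains all small $\tau>0$, by Lemma \ref{lem:decay}.

Let $\tau_0\in J$. For $0\le s\le p\tau_0$ we have $e^{sx_1/p}\le1+e^{\tau_0x_1}$, and hence
\[
\|e^{sx_1}f(w_i)\|_*\le C\|e^{sx_1/p}w_i\|_q^p\le C .
\]
Combining this with \eqref{eq:mu} and \eqref{eq:loss}, with $r$ small, we see that $J$ contains $(0,\min\{p\tau_0,\alpha/\ell\})$. Since $p>1$, it follows that $J=(0,\alpha/\ell)$.

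\medskip\noindent\textbf{Step 3. Passage to the limit.}
Suppose that $\alpha/\ell>\kappa(U)$, and fix $\tau$ strictly between these numbers. By Fatou's lemma, $e^{\tau x_1}U\in L^q$. Then \eqref{eq:component} gives $|(G_k*f(U))(x)|\le Ce^{-\tau x_1}$. By Lemma \ref{lem:asym}, $A$ vanishes on the nonempty open cap $\{\omega\in\mathbb S^{n-1}:\tau\omega_1>\kappa(U)\}$. This contradicts Proposition \ref{prop:far}.
\end{proof}

For odd powers, reflections reduce the case of a ball to that of a half-space.

\begin{lemma}\label{lem:odd}
Under {\rm(H3)}, Lemma {\rm\ref{lem:ball}} holds without the condition $\kappa(U)<p\kappa_-$.
\end{lemma}

\begin{proof}
Translate so that $U$ is radial. Let $y_i$ maximize $y\mapsto\int w_i(x+y)U(x)\,dx$ over $|y|\le1$. These functions converge uniformly to the autocorrelation of $U$, whose only maximum point is $0$. So $y_i\to0$, and $y_i$ is a critical point for large $i$. Replacing $w_i$ by $w_i(\cdot+y_i)$, we obtain $\int w_i\nabla U=0$. All these translations are bounded, so the hypotheses persist after halving $\delta$.

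Fix $e\in\mathbb S^{n-1}$ and put $\phi_i=w_i-w_i\circ\sigma_e$. This function is odd under $\sigma_e$ and orthogonal to $\partial_eU$. It satisfies
\[
(L-pU^{p-1})\phi_i=\mu_i-\mu_i\circ\sigma_e+(V_i-pU^{p-1})\phi_i,
\]
where
\[
V_i=p\int_0^1\bigl(tw_i+(1-t)w_i\circ\sigma_e\bigr)^{p-1}dt\to pU^{p-1}\quad\text{in }L^{q/(p-1)}.
\]
Lemma \ref{lem:PF} gives $c\|\phi_i\|\le C\rho_i+o(1)\|\phi_i\|$, so $\|\phi_i\|\le C\rho_i$. Note that $\phi_i=w_i$ on $B_{\delta R_i}(R_i\sigma_ez)$.

Every point of the sphere $\{|x|=|z|\}$ has the form $\sigma_ez$, and finitely many balls $B_{\delta/2}(\sigma_ez)$ cover this sphere. Hence, on the shell $\Sigma_i=\{|z|R_i-1<|x|<|z|R_i\}$,
\[
\|w_i\|_{H^m(\Sigma_i)}+\|w_i\|_{L^q(\Sigma_i)}\le C\rho_i .
\]
Choose $\chi_i\in C_c^\infty(B_{|z|R_i}(0))$ with $0\le\chi_i\le1$, equal to $1$ near $\{|x|\le|z|R_i-1\}$, and with derivatives bounded uniformly in $i$. Then $\chi_iw_i\to U$ in $H^m$ and
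\[
L(\chi_iw_i)-f(\chi_iw_i)=\chi_i\mu_i+[L,\chi_i]w_i+(\chi_i-\chi_i^p)f(w_i).
\]
The commutator has order less than $2m$ and its coefficients are supported in $\Sigma_i$. Thus each term on the right is $O(\rho_i)$ in $H^{-m}$. So $(\chi_iw_i)$ is an $\alpha$-sequence, and Lemma \ref{lem:half} applies to it with $\ell=|z|$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:gap}}]
For the upper bound, take $U\in\mathcal G$ with $\kappa(U)=\kappa^*$ and let $R=D_\Om/\e$. Choose $\chi\in C_c^\infty(B_R(0))$ equal to $1$ on $B_{R-1}(0)$, with derivatives bounded independently of $R$. By \eqref{eq:local}, $\|(1-\chi)U\|\le C_ae^{-aR}$ for every $a<\kappa^*$. A translate of $\chi U$ lies in $H_0^m(\Om/\e)$. The quotient $\|w\|^2/\|w\|_q^2$ is of class $C^2$ near its minimizer $U$. Hence
\[
S_\e-S\le C\|(1-\chi)U\|^2\le C_ae^{-2aD_\Om/\e},
\]
which gives \eqref{eq:upper}.

Suppose that \eqref{eq:lower} fails. Then there are $\alpha>\kappa(U)d_\Om(x_0)$ and a subsequence $\e_i$ with $S_{\e_i}-S\le e^{-2\alpha/\e_i}$. By Lemma \ref{lem:growth}, $w_i=w_{\e_i}$ is an $\alpha$-sequence with limit $U$, for $R_i=1/\e_i$. Its support lies in $R_i(\overline\Om-x_{\e_i})$. Fix $\ell$ with
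\[
d_\Om(x_0)<\ell<\alpha/\kappa(U),
\]
and let $\bar x\in\partial\Om$ be a boundary point nearest to $x_0$.

Under (H2), a supporting hyperplane at $\bar x$ gives a unit vector $\theta$ with $\theta\cdot(x-x_0)\le d_\Om(x_0)$ on $\overline\Om$. So $w_i$ is supported in $\{\theta\cdot x\le\ell R_i\}$ for large $i$. Lemma \ref{lem:half} gives $\alpha\le\kappa(U)\ell$, a contradiction.

Now assume (H1) or (H3). Since $\bar x\in\partial\overline\Om$, there is $x^*\notin\overline\Om$ such that $z=x^*-x_0$ satisfies $0<|z|<\ell$. For some $\delta>0$ and all large $i$, $w_i$ vanishes on $B_{\delta R_i}(R_iz)$. Under (H1), Proposition \ref{prop:far} gives $\kappa(U)<p\kappa_-$, so Lemma \ref{lem:ball} applies. Under (H3), Lemma \ref{lem:odd} applies. In both cases $\alpha\le\kappa(U)|z|<\kappa(U)\ell$, again a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Theorem \ref{thm:profile} is contained in Lemma \ref{lem:profile} and Proposition \ref{prop:far}. We prove the remaining statements in turn.

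\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
If $m\le2$, the zeros of $P$ are real or form a conjugate pair, in which case $\kappa_+=\kappa_-$. Either way (H1) holds.

Given any sequence $\e\to0$, pass to a subsequence as in Theorem \ref{thm:profile}$(ii)$. By Proposition \ref{prop:gap},
\[
-2\kappa(U)d_\Om(x_0)\le\liminf\e\log(S_\e-S)\le\limsup\e\log(S_\e-S)\le-2\kappa^*D_\Om .
\]
But $0<\kappa(U)\le\kappa^*$ and $d_\Om(x_0)\le D_\Om$. So equality holds throughout, $\kappa(U)=\kappa^*$, and $d_\Om(x_0)=D_\Om$. As the sequence was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor}}]
For $P(t)=t^2+\beta t+1$ we have $k_{1,2}=\frac12(\sqrt{\beta+2}\pm\sqrt{\beta-2})$, and $\kappa^*=\kappa_-$ by Proposition \ref{prop:far}. For $P(t)=t^m+1$ we have $\Re k_j=\sin\frac{(2j-1)\pi}{2m}$, so $\kappa_+/\kappa_-\le1/\sin(\pi/2m)$. Now apply Theorem \ref{thm:main}.
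\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:navier}}]
For an open set $\mathcal O$ and $w\in H^2\cap H_0^1(\mathcal O)$, let
\[
\mathcal B_{\mathcal O}(w)=\int_{\mathcal O}\bigl(|\Delta w|^2+\beta|\nabla w|^2+w^2\bigr)dx .
\]
Since $\int|\nabla w|^2\le\|w\|_{L^2}\|\Delta w\|_{L^2}$, we have
\begin{equation}\label{eq:coercive}
\mathcal B_{\mathcal O}(w)\ge c\int_{\mathcal O}\bigl(|\Delta w|^2+w^2\bigr)dx,\qquad c=c(\beta)>0.
\end{equation}
Let $S_\e^N$ be the infimum of $\mathcal B_{\Om/\e}(w)/\|w\|_q^2$ over $H^2\cap H_0^1(\Om/\e)$. After rescaling, least energy solutions are the minimizers with $\mathcal B_{\Om/\e}(w)=\|w\|_q^q$.

\medskip\noindent\textbf{Step 1. Interaction with the mirror image.}
Take $U\in\mathcal G$ and $k$, $A$ as in Proposition \ref{prop:far}, and rotate so that $A(e_1)\ne0$. Here $\Im k\ne0$. Put $\kappa=\Re k$, $g=f(U)$, and
\[
U^t(x)=U(2t-x_1,x'),\qquad I(t)=\int_{\R^n}gU^t=\langle LU,U^t\rangle .
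\]
Let $\tilde g(x)=g(x_1,-x')$ and $h=g*\tilde g$. From $U=G*g$ we get $I(t)=(G*h)(2te_1)$. We have $|h|\le C_be^{-b|x|}$ for $b<p\kappa$, and $\int e^{ky_1}h\,dy=A(e_1)^2$. Since $G=2\Re\bigl[G_k/(\bar k^2-k^2)\bigr]$, Lemma \ref{lem:asym} gives
\[
I(t)=t^{-(n-1)/2}e^{-2\kappa t}\bigl(\Re(c_0e^{-2it\Im k})+o(1)\bigr),\qquad c_0\in\mathbb C\setminus\{0\}.
\]
From now on, $t\to\infty$ along a sequence on which $I(t)\le-ct^{-(n-1)/2}e^{-2\kappa t}$.

\medskip\noindent\textbf{Step 2. A half-space has lower energy than $\R^n$.}
Let $\mathcal O_t=\{x_1<t\}$ and $N=\|U\|^2=\|U\|_q^q$, so that $S=N^{1-2/q}$. The function $W=U-U^t$ is odd across $\partial\mathcal O_t$. It therefore belongs to $H^2\cap H_0^1(\mathcal O_t)$, and
\[
\mathcal B_{\mathcal O_t}(W)=\tfrac12\|W\|^2=N-I(t).
\]
By convexity of $|\cdot|^q$,
\[
\int_{\mathcal O_t}|W|^q\ge\int_{\mathcal O_t}\bigl(|U|^q-qgU^t\bigr)
=N-qI(t)-\int_{\{x_1>t\}}\bigl(|U|^q-qgU^t\bigr).
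\]
Fix $a<\kappa$ with $qa>2\kappa$. On $\{x_1>t\}$ we have $|x|>t$ and $|x|+|x-2te_1|\ge2t$, so the last integrand is bounded by $Ce^{-2at}e^{-(p-1)a|x|}$. Its integral is $O(t^{n-1}e^{-qat})=o(|I(t)|)$. Consequently, for large $t$ in our sequence,
\[
\frac{\mathcal B_{\mathcal O_t}(W)}{\|W\|_{L^q(\mathcal O_t)}^2}\le S\Bigl(1+\frac{I(t)}N+o(|I(t)|)\Bigr)<S .
\]

Fix such a $t$. Cutting off far away and translating, we get $W_0\in H^2\cap H_0^1(\mathcal O_0)$ with bounded support and quotient less than $S$. Let $\Phi$ be a smooth chart near a point $\bar x\in\partial\Om$ that maps $\Om$ locally onto $\mathcal O_0$, with $\Phi(\bar x)=0$ and $D\Phi(\bar x)$ orthogonal. The function $y\mapsto W_0(\Phi(\e y)/\e)$ is admissible for $S_\e^N$, and its quotient tends to that of $W_0$. Hence
\begin{equation}\label{eq:below}
\limsup_{\e\to0}S_\e^N<S .
\end{equation}

\medskip\noindent\textbf{Step 3. Exclusion of interior spikes.}
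Suppose that $d_\Om(x_\e)/\e\to\infty$ along a sequence $\e\to0$, and set $w_\e=u_\e(x_\e+\e\,\cdot)$. By \eqref{eq:coercive}, $c\int w_\e^2\le\int|w_\e|^q$, so $|w_\e(0)|\ge c$. By \eqref{eq:coercive} and \eqref{eq:below}, $w_\e$ and $\Delta w_\e$ are bounded in $L^2$ on the rescaled domains, which exhaust $\R^n$. Interior estimates and the subcritical bootstrap give a subsequence converging locally uniformly to some $w\ne0$. This limit lies in $H^2(\R^n)$ and solves $Lw=f(w)$. Then $\|w\|^2=\|w\|_q^q$, and Fatou's lemma gives
\[
S\le\|w\|_q^{q-2}\le\liminf\|w_\e\|_q^{q-2}=\liminf S_\e^N .
\]
This contradicts \eqref{eq:below}.
\end{proof}

\end{document}
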